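\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Singular metrics and Evans potentials]
{Singular metrics with nonnegative scalar curvature and Evans potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dai, Wang, Wang and Wei that a uniformly
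Euclidean metric on $T^n\#M_0$, with a small singular set and nonnegative scalar
curvature on the smooth part, is flat and extends smoothly. The proof uses no RCD
theory, no Green's function estimates, no gradient estimates and no regularity theory
for equations with measurable coefficients. An Evans potential, built from Dirichlet
problems inside the smooth part, gives Ricci flatness through one explicit deformation.
One integration by parts then shows that $L^2$ harmonic one-forms are parallel.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The torus is the basic example of a manifold that cannot carry positive scalar
curvature. By the work of Schoen-Yau \cite{SY79} and Gromov-Lawson \cite{GL80} on the
Geroch conjecture, a smooth metric on $T^n$ with $\Sc\geq0$ is flat. The obstruction
survives a connected sum with a noncompact manifold.

\begin{thm}[Chodosh-Li {\cite[Theorem 3]{CL}}, Wang-Zhang {\cite[Theorem 1.1]{WZ}}]
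\label{thm-Geroch}
Let $X$ be a connected noncompact manifold of dimension $n\geq3$. If $n\leq7$ or $X$ is
spin, then $T^n\#X$ has no complete smooth metric of positive scalar curvature.
\end{thm}

One may also ask how much singularity the rigidity of the torus tolerates. A measurable
metric $g$ on a closed manifold $M$ is called \emph{uniformly Euclidean} \cite{LM} if
\begin{equation}\label{eqn-UE}
\Lambda^{-1}\bar g\leq g\leq\Lambda\bar g\qquad\text{a.e.}
\end{equation}
for a smooth metric $\bar g$ and a constant $\Lambda$. Suppose that $g$ is smooth outside
a closed set $S$. Its distance $d_g$ is the infimum of the lengths of piecewise $C^1$
curves that meet $S$ finitely many times. Curvature conditions are imposed only on
$M\setminus S$.

\begin{conj}[Schoen, see {\cite[Conjecture 1.5]{LM}}]\label{conj-Schoen}
If $M$ has nonpositive Yamabe invariant, $S$ is a closed submanifold of codimension at
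least $3$, and $\Sc_g\geq0$ on $M\setminus S$, then $g$ extends to a smooth Ricci flat
metric on $M$.
\end{conj}

Li-Mantoulidis \cite{LM} settled dimension three, while Cecchini-Frenck-Zeidler
\cite{CFZ} found simply connected counterexamples in high dimensions. Under various
topological hypotheses, Ricci flatness of the smooth part was obtained by Kazaras
\cite{Kazaras}, by Wang-Xie \cite{WX}, and in \cite{CFZ}. Dai-Sun-Wang \cite{DSW} treated
isolated conical singularities on $T^n\#M_0$. Dai-Wang-Wang-Wei \cite{DWWW} then proved
Theorem \ref{thm-main} below, which includes the smooth extension. More recently,
Wang-Wang-Xie \cite{WWX} proved Conjecture \ref{conj-Schoen} for $M=T^n$, and
Antonelli-Sz\'ekelyhidi \cite{AS} extended the RCD theorem of \cite{DWWW} to codimension
three. See also Bi-Zhu \cite{BZ} for enlargeable manifolds and Khuri-Wang-Wang
\cite{KWW} for the positive mass theorem.

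The purpose of this paper is to give a simpler proof of the main theorem of \cite{DWWW}.

\begin{thm}[{\cite[Theorem 1.2]{DWWW}}]\label{thm-main}
Let $M=T^n\#M_0$, where $M_0$ is a closed connected manifold of dimension $n\geq4$, and
either $n\leq7$ or $M_0$ is spin. Let $g$ be a uniformly Euclidean metric on $M$ such that
\begin{enumerate}[$(1)$]
\item $g$ is smooth outside a closed embedded submanifold $S$ of codimension at least
$\max(4,\frac n2+1)$;
\item $S$ misses the sphere along which the connected sum is formed, and every component
of $S$ on the torus side lies in some topological ball;
\item $\Sc_g\geq0$ on $M\setminus S$.
\end{enumerate}
Then $(M,d_g)$ is isometric to a flat torus. Moreover, $g$ extends to a smooth flat metric
on $M$, for a differential structure that agrees with the given one on $M\setminus S$.
\end{thm}

\begin{rmrk}
The components of $S$ may have different dimensions; by the codimension of $S$ we mean
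the smallest one. Two submanifolds of dimension at most $\frac n2-1$ that meet
transversally are disjoint, so this covers the transversal unions of
\cite[Remark 1.3]{DWWW}. The change of differential structure cannot be avoided, see
\cite{CFZ}.
\end{rmrk}

Theorem \ref{thm-main} comes from combining Theorem \ref{thm-Geroch} with two statements
that involve no topological hypothesis. In both, $M^n$ is closed and connected, and $g$
is uniformly Euclidean and smooth outside a nonempty closed submanifold $S$ of
codimension $c$.

\begin{thm}\label{thm-deform}
Suppose that $c\geq\max(4,\frac n2+1)$ and $\Sc_g\geq0$ on $M\setminus S$. Then either
$\Ric_g\equiv0$ on $M\setminus S$, or $M\setminus S$ has a complete smooth metric of
positive scalar curvature.
\end{thm}

\begin{thm}\label{thm-parallel}
Suppose that $c\geq4$ and $\Ric_g\geq0$ on $M\setminus S$. Then every smooth, closed and
coclosed $L^2$ one-form on $M\setminus S$ is parallel.
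\end{thm}

The earlier proofs rest on pointwise estimates near $S$, where the Laplacian has only
measurable coefficients. In \cite{DWWW}, Ricci flatness comes from a conformal blow-up by
the Green's function of Littman-Stampacchia-Weinberger \cite{LSW} and from a theorem of
Kazdan \cite{Kazdan}. The De Giorgi-Nash-Moser estimate, the Cheng-Yau estimate, a Hessian
bound and a Moser iteration then show that the space is ${\rm RCD}(0,n)$, and a rigidity
theorem of Mondino-Wei \cite{MW} finishes the proof. Wang-Wang-Xie \cite{WWX} replace RCD
theory by harmonic maps to the circle and the Bochner formula. They use De
Giorgi-Nash-Moser theory twice: to bound a first eigenfunction from above and below when
deforming the metric, and, together with gradient estimates, to control the harmonic maps
near $S$. These tools take them to codimension three, which we do not treat.

We show that Theorem \ref{thm-main} needs none of these estimates. There are three
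simplifications.
\begin{enumerate}[(i)]
\item The blow-up function $G$ is a series of capacitary potentials of tubes around $S$.
Each term is constant on its tube, so the lower bound for $G$ holds by construction. The
series converges by an energy comparison with a cut-off function.
\item The Ricci deformation, the conformal correction and the blow-up are carried out at
once, by the metric
\[
\bigl(1+tv+t^2G\bigr)^{\frac4{n-2}}\,(g-t\eta\Ric_g).
\]
Here $\eta$ is a cut-off function and $v$ solves one Poisson equation, independent of $t$.
There is no eigenvalue problem, no separate scalar flat case, and no need for an upper
bound on $v$.
\item The Bochner formula is applied to a function of linear growth in $|\omega|$. In
codimension four the cut-off error is then controlled by the $L^2$ norm of $\omega$ alone.
\end{enumerate}
Across $S$ we use only the volume of tubes and the Poincar\'e inequality of $\bar g$. All
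elliptic estimates are the classical ones for smooth coefficients \cite{GT}, on compact
subsets of $M\setminus S$. The only deep input is Theorem \ref{thm-Geroch}, which
\cite{DWWW} also uses.

Several ingredients are borrowed. The reduction to Theorem \ref{thm-Geroch} by a conformal
blow-up follows \cite{DSW, DWWW}, after \cite{LM, WX}. Deforming along the Ricci tensor is
a classical idea of Bourguignon; see \cite{Kazdan} for a local version. Potentials that
are infinite on a set of zero capacity go back to Evans \cite{Evans}. Potential theory has
been used to study conformal completeness in \cite{Labutin, Karakhanyan}, Evans potentials
are used on complete three-manifolds in \cite{YZ}, and a dyadic sum of Green's functions
plays a role similar to $G$ in \cite{AS}, following \cite{WWX}. Obtaining the flat torus
from parallel one-forms is Bochner's method. Its use for uniformly Euclidean metrics,
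together with Yau's refined Kato inequality \cite{Yau}, is due to \cite{WWX}. The function
$(1+|\omega|^2)^{1/2}$ belongs to a family used in \cite{AS}.

In Subsection \ref{subsect-UE} we collect elementary facts about uniformly Euclidean
metrics. Subsection \ref{subsect-Evans} constructs the Evans potential, and Subsection
\ref{subsect-proofs} proves the three theorems. Appendix \ref{sect-appendix} checks that
$M\setminus S$ is again a connected sum with $T^n$.

\section{Removable singularity via Evans potentials}

\subsection{Uniformly Euclidean metrics}\label{subsect-UE}

Throughout, $M$, $g$, $S$ and $c\geq4$ are as in Theorems \ref{thm-deform} and
\ref{thm-parallel}, and $\Omega:=M\setminus S$. Norms, integrals and differential
operators refer to $g$ unless stated otherwise, and $\Delta=\Div\nabla$.

Let $r:=d_{\bar g}(\cdot,S)$ and $N_\delta:=\{r<\delta\}$. By \eqref{eqn-UE},
$\vol(N_\delta)\leq C\delta^c$. Let $\psi_\delta$ be the Lipschitz function of $r$ that is
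$0$ for $r\leq\delta$, is $1$ for $r\geq2\delta$, and is linear in between. Then
$|\nabla\psi_\delta|\leq C/\delta$, so
\begin{equation}\label{eqn-cutoff}
\int|\nabla\psi_\delta|^2\leq C\delta^{c-2},\qquad
\int|\nabla\psi_\delta|^4\leq C\delta^{c-4}.
\end{equation}

\begin{lem}\label{lem-curves}
Let $Z$ be a compact subset of a closed connected smooth Riemannian $n$-manifold, with
$\mathcal H^{n-1}(Z)=0$. Any two points are joined by piecewise smooth curves that meet $Z$
at most at the endpoints and have length arbitrarily close to the distance.
\end{lem}

\begin{proof}
On a punctured normal ball about a point $p$, the radial projection to the unit sphere is
locally Lipschitz, so it maps $Z$ to a null set. Hence for almost every $m$ in the ball,
the segment $pm$ meets $Z$ at most in $p$. Two nearby points can therefore be joined
through a generic point close to their midpoint. In general, subdivide a minimizing
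geodesic and move the interior division points slightly off $Z$.
\end{proof}

In particular, $\Omega$ is connected and $d_g$ is bi-Lipschitz to $d_{\bar g}$.

\begin{lem}\label{lem-Riesz}
\begin{enumerate}[$(1)$]
\item For each smooth closed one-form $\theta$ on $M$ there is
$w\in W^{1,2}(M)\cap C^\infty(\Omega)$ such that $\theta+dw$ is coclosed on $\Omega$.
\item If $f\in C_0^\infty(\Omega)$ has mean value $\bar f>0$, there is
$v\in C^\infty(\Omega)$ with $v\geq0$ and $\Delta v=f-\bar f$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn-UE} and the Poincar\'e inequality for $\bar g$, the Dirichlet integral of
$g$ makes $W^{1,2}(M)/\R$ a Hilbert space. The Riesz representation theorem gives
$w,v\in W^{1,2}(M)$ with
\[
\int\langle dw,d\varphi\rangle=-\int\langle\theta,d\varphi\rangle,\qquad
\int\langle dv,d\varphi\rangle=-\int(f-\bar f)\varphi
\]
for all $\varphi\in W^{1,2}(M)$. Both functions are smooth on $\Omega$ and solve the
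required equations there. Add a constant to $v$ so that $v\geq0$ on the compact set
$\supp f$, and take $\varphi=\max(-v,0)$. Since $f\varphi=0$, we get
$-\int|d\varphi|^2=\bar f\int\varphi\geq0$. Thus $\varphi=0$, that is, $v\geq0$.
\end{proof}

\subsection{The Evans potential}\label{subsect-Evans}

The next lemma replaces the Green's function estimate. Its proof takes place entirely
inside $\Omega$.

\begin{lem}\label{lem-Evans}
There is a smooth function $G\geq0$ on $\Omega$ such that $\sup_\Omega\Delta G<\infty$ and,
for all large $j$,
\begin{equation}\label{eqn-G}
G\geq(2^j/j)^{c-2}\quad\text{on }\{0<r\leq2^{-j}\}.
\end{equation}
\end{lem}

\begin{proof}
Fix $V\in C_0^\infty(\Omega)$ with $V\geq0$ and $\int V=1$. Choose $j_0\geq1$ so that, for
$j\geq j_0$, the compact set $M_j:=\{r\geq2^{-j}\}$ has smooth boundary and $V=0$ on
$N_{2^{1-j}}$. Solve
\[
\Delta h_j=Vh_j\ \text{ in }M_j,\qquad h_j=1\ \text{ on }\partial M_j.
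\]
Then $0\leq h_j\leq1$ by the maximum principle, and $h_j$ minimizes
$E(\varphi):=\int_{M_j}(|\nabla\varphi|^2+V\varphi^2)$ among functions with boundary value
$1$. Green's formula, applied twice, and \eqref{eqn-cutoff} give
\[
\int_{M_j}Vh_j=\int_{\partial M_j}\partial_\nu h_j=E(h_j)
\leq E(1-\psi_{2^{-j}})\leq C\,2^{-j(c-2)}.
\]
Let $U\Subset\Omega$ be any connected open set containing $\supp V$. For large $j$, the
function $h_j$ solves $\Delta h=Vh$ on a fixed neighborhood of $\overline U$, where the
coefficients are smooth. By the Harnack inequality,
\begin{equation}\label{eqn-Harnack}
\sup_Uh_j\leq C_U\inf_Uh_j\leq C_U\int Vh_j\leq C_U'\,2^{-j(c-2)}.
\end{equation}

Fix a smooth concave function $\chi:[0,1]\to[0,1]$ with $\chi(s)=2s$ near $0$ and $\chi=1$
near $1$. Put $G_j:=\chi(h_j)$ on $M_j$ and $G_j:=1$ on $\Omega\setminus M_j$. Then $G_j$ is
smooth on $\Omega$, and on $M_j$
\[
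\Delta G_j=\chi'(h_j)Vh_j+\chi''(h_j)|\nabla h_j|^2\leq2Vh_j.
\]
Define
\[
G:=\sum_{j\geq j_0}a_jG_j,\qquad a_j:=(2^j/j)^{c-2}.
\]
By \eqref{eqn-Harnack}, for large $j$ we have $G_j=2h_j$ and $a_jh_j\leq C_U'j^{2-c}$ on
$U$. As $c\geq4$, the tail of the series is a uniformly convergent series of solutions of
$\Delta h=Vh$ on $U$. By interior estimates it converges in $C^\infty_{\rm loc}(U)$. The
sets $U$ exhaust $\Omega$, so $G$ is smooth and
\[
\Delta G\leq2V\sum_{j\geq j_0}a_jh_j .
\]
The right hand side is continuous with compact support, hence bounded. Finally,
$G\geq a_jG_j=a_j$ where $r\leq2^{-j}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm-main}, \ref{thm-deform} and \ref{thm-parallel}}
\label{subsect-proofs}

\begin{proof}[Proof of Theorem \ref{thm-deform}]
Suppose that $\Ric_g\not\equiv0$. Choose $\eta\in C_0^\infty(\Omega)$ with
$\int\eta|\Ric_g|^2>0$, and set
\[
K:=\supp\eta,\qquad g_t:=g-t\eta\Ric_g,\qquad
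f:=\frac{d}{dt}\Big|_{t=0}\Sc_{g_t}\in C_0^\infty(\Omega).
\]
The first variation of scalar curvature in a direction $k$ is
$-\Delta\tr k+\Div\Div k-\langle\Ric_g,k\rangle$. Hence $\int f=\int\eta|\Ric_g|^2$, and
the mean value $\bar f$ is positive. Let $b:=\frac{4(n-1)}{n-2}$. Lemma \ref{lem-Riesz}
gives $v\geq0$ with $b\Delta v=f-\bar f$. With $G$ from Lemma \ref{lem-Evans} and $t>0$
small, put
\[
u:=1+tv+t^2G\geq1,\qquad\tilde g:=u^{\frac4{n-2}}g_t.
\]
The scalar curvature of $\tilde g$ has the sign of $L:=-b\Delta_{g_t}u+\Sc_{g_t}u$.
Outside $K$ we have $g_t=g$ and $f=0$, so
\[
L=t\bar f+\Sc_gu-bt^2\Delta G.
\]
On the compact set $K\subset\Omega$, Taylor expansion in $t$ gives, uniformly,
\[
L=-t(f-\bar f)+(\Sc_g+tf)u+O(t^2)=t\bar f+\Sc_gu+O(t^2).
\]
Since $\Sc_g\geq0$ and $\Delta G$ is bounded above, $L\geq t\bar f-Ct^2$ on all of
$\Omega$. Fix $t>0$ so small that this is positive and $g_t\geq\frac12g$. Then
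$\Sc_{\tilde g}>0$.

It remains to check completeness. Since $c-2\geq\frac{n-2}2$, \eqref{eqn-G} gives
$G^{2/(n-2)}\geq2^j/j$ on the shell $\{2^{-j-1}\leq r\leq2^{-j}\}$ for large $j$. This
shell has $\bar g$-width $2^{-j-1}$, so a curve crossing it gains $\tilde g$-length at
least $\varepsilon/j$, where $\varepsilon>0$ does not depend on $j$. As $\sum1/j=\infty$,
the function $r$ is bounded away from zero on every $\tilde g$-bounded set. Such sets are
therefore relatively compact in $\Omega$, and $\tilde g$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-parallel}]
Let $\omega$ be such a form. The tensor $A:=\nabla\omega$ is symmetric and trace free. Each
of its eigenvalues $\lambda$ is minus the sum of the others, so
$\lambda^2\leq(n-1)(|A|^2-\lambda^2)$, that is, $\lambda^2\leq\frac{n-1}n|A|^2$. Let
$\rho:=(1+|\omega|^2)^{1/2}\in L^2(M)$. From $\rho\,d\rho=A(\omega^\sharp,\cdot)$ we get
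$|\nabla\rho|^2\leq\frac{n-1}n|A|^2$. The Bochner formula now gives
\[
\rho\Delta\rho=\tfrac12\Delta|\omega|^2-|\nabla\rho|^2
\geq|A|^2-|\nabla\rho|^2\geq\tfrac1n|A|^2 .
\]
Let $I_\delta:=\int\psi_\delta^2|A|^2/\rho$. This is finite, because $\psi_\delta$ has
compact support in $\Omega$. Integrating by parts and using $|\nabla\rho|\leq|A|$,
\[
I_\delta\leq n\int\psi_\delta^2\Delta\rho
\leq2n\int\psi_\delta|\nabla\psi_\delta|\,|A|
\leq2n\,I_\delta^{1/2}\Bigl(\int|\nabla\psi_\delta|^2\rho\Bigr)^{1/2}.
\]
Therefore
\[
I_\delta\leq4n^2\Bigl(\int|\nabla\psi_\delta|^4\Bigr)^{1/2}
\Bigl(\int_{N_{2\delta}}\rho^2\Bigr)^{1/2}.
\]
As $\delta\to0$, the first integral stays bounded by \eqref{eqn-cutoff}, and the second
tends to zero because $\rho\in L^2$. Since $\psi_\delta\to1$ on $\Omega$, we conclude that
$A\equiv0$.
\end{proof}

Now let $M$, $g$ and $S$ be as in Theorem \ref{thm-main}. We may assume that
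$S\neq\emptyset$, by adding to it a point on the $M_0$ side. Write $T^n=\R^n/\Z^n$, and let
$D\subset T^n$ be the ball removed to form the connected sum. Let $\pi:M\to T^n$ be a smooth
map that is the identity on the torus side and sends the $M_0$ side into $D$. The following
fact, which is also used in \cite{DWWW}, is proved in Appendix \ref{sect-appendix}.

\begin{lem}\label{lem-topology}
$\Omega$ is diffeomorphic to $T^n\#X$, where $X$ is a connected noncompact open subset of
$M_0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-topology} and Theorem \ref{thm-Geroch}, $\Omega$ has no complete metric of
positive scalar curvature. So $\Ric_g\equiv0$ on $\Omega$, by Theorem \ref{thm-deform}.

\emph{A local isometry.} Lemma \ref{lem-Riesz} gives closed and coclosed $L^2$ forms
\[
\omega_i=\pi^*dx_i+dw_i,\qquad i=1,\dots,n,
\]
on $\Omega$. They are parallel by Theorem \ref{thm-parallel}. Push the coordinate circles of
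$T^n$ off $D$ and $S$ to get loops $\gamma_1,\dots,\gamma_n$ in $\Omega$. Then
$\int_{\gamma_j}\omega_i=\delta_{ij}$, so no nontrivial constant linear combination of the
$\omega_i$ vanishes identically. As they are parallel and $\Omega$ is connected, they form a
coframe, and $g=\sum q_{ij}\,\omega_i\otimes\omega_j$ for a constant positive definite
matrix $(q_{ij})$.

The forms $dw_i$ are bounded and $w_i\in W^{1,2}(M)$, so each $w_i$ is Lipschitz on $M$.
Define
\[
F:=\pi+(w_1,\dots,w_n):M\to\R^n/\Z^n,\qquad g_0:=\sum q_{ij}\,dx_i\otimes dx_j.
\]
The map $F$ is Lipschitz and homotopic to $\pi$. On $\Omega$ it is smooth, with
$F^*dx_i=\omega_i$ and hence $F^*g_0=g$. In particular,
\begin{equation}\label{eqn-short}
d_{g_0}(F(x),F(y))\leq d_g(x,y)\qquad\text{for all }x,y\in M.
\end{equation}

\emph{A global isometry.} The form $\omega_1\wedge\dots\wedge\omega_n$ orients $\Omega$.
Every loop in $M$ can be pushed off $S$, so this orientation extends to $M$. Then
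$\deg F=\deg\pi=\pm1$. The set $Z:=F(S)$ is compact, and $\mathcal H^{n-1}(Z)=0$ because $F$
is Lipschitz. At each preimage of a point of $T^n\setminus Z$, the map $F$ is an orientation
preserving local diffeomorphism. Such a point therefore has exactly one preimage. Thus $F$
is a Riemannian isometry from $\Omega':=M\setminus F^{-1}(Z)$ onto $T^n\setminus Z$.

Apply Lemma \ref{lem-curves} to $Z\subset(T^n,g_0)$ and lift the curves to $\Omega'$. This
shows that equality holds in \eqref{eqn-short} for $x,y\in\Omega'$. The set $\Omega'$ is
dense in $M$, since $F|_\Omega$ is an open map and $Z$ has empty interior. By continuity,
equality holds for all $x,y\in M$. The image of $F$ is compact and dense, so $F$ is an
isometry of $(M,d_g)$ onto the flat torus $(T^n,g_0)$.

Finally, pull back the differential structure of $T^n$ by the homeomorphism $F$. It agrees
with the given structure on $\Omega$, where $F$ is a local diffeomorphism, and $F^*g_0$ is a
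smooth flat extension of $g$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-topology}}\label{sect-appendix}

The point is to put all components of $S$ on the torus side into a single smooth ball. We
use Whitney's general position theorem \cite{Whitney}: if the components of a closed
manifold $P$ have dimension at most $\frac n2-1$, then $P$ embeds in $\R^n$, and any two
homotopic embeddings of $P$ in an $n$-manifold are smoothly isotopic. We also use the
isotopy extension theorem and the disc theorem \cite[Chapter 8]{Hirsch}.

\begin{proof}[Proof of Lemma \ref{lem-topology}]
Let $S'\subset T^n\setminus D$ be the part of $S$ on the torus side. Each component of $S'$
lies in a topological ball. Composing a contraction of that ball with $\pi$ shows that the
component is null-homotopic in $T^n$. Hence the inclusion $S'\hookrightarrow T^n$ is
homotopic to an embedding into a small coordinate ball. Since $\dim S'\leq\frac n2-1$, the
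two embeddings are isotopic. By isotopy extension, $S'$ lies in the interior of a smoothly
embedded closed ball $B\subset T^n$.

The manifold $T^n\setminus S'$ is connected. By the disc theorem, a compactly supported
isotopy of $T^n\setminus S'$ moves $D$ into the interior of $B$. After changing $B$ by the
inverse diffeomorphism, we may assume that $D\cup S'$ lies in the interior of $B$. The
sphere $\partial B$ then cuts $\Omega$ into $T^n\setminus B$ and a second piece. Capping off
the second piece with a ball gives the complement $X$ of a copy of $S$ in
$S^n\#M_0\cong M_0$. Thus $\Omega\cong T^n\#X$. The manifold $X$ is connected and noncompact,
because $S$ is nonempty and has codimension at least $4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} G. Antonelli and G. Sz\'ekelyhidi,
\emph{Removability of non-isolated singularities for Einstein metrics and RCD spaces},
arXiv:2609.01464.

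\bibitem{BZ} Y. Bi and J. Zhu,
\emph{Positive scalar curvature obstructions via singular dimension descent},
arXiv:2606.20528.

\bibitem{CFZ} S. Cecchini, G. Frenck and R. Zeidler,
\emph{Positive scalar curvature with point singularities}, preprint, 2024.

\bibitem{CL} O. Chodosh and C. Li,
\emph{Generalized soap bubbles and the topology of manifolds with positive scalar
curvature}, Ann. of Math. (2) \textbf{199} (2024), 707--740.

\bibitem{DSW} X. Dai, Y. Sun and C. Wang,
\emph{Positive scalar curvature and isolated conical singularity}, arXiv:2412.02941.

\bibitem{DWWW} X. Dai, C. Wang, L. Wang and G. Wei,
\emph{Singular metrics with nonnegative scalar curvature and RCD}, arXiv:2412.09185.

\bibitem{Evans} G. C. Evans,
\emph{Potentials and positively infinite singularities of harmonic functions},
Monatsh. Math. Phys. \textbf{43} (1936), 419--424.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
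\emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GL80} M. Gromov and H. B. Lawson,
\emph{Spin and scalar curvature in the presence of a fundamental group. I},
Ann. of Math. (2) \textbf{111} (1980), 209--230.

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Karakhanyan} A. Karakhanyan,
\emph{Singular Yamabe problem for scalar flat metrics on the sphere}, arXiv:1711.01669.

\bibitem{Kazaras} D. Kazaras,
\emph{Desingularizing positive scalar curvature $4$-manifolds},
Math. Ann. \textbf{390} (2024).

\bibitem{Kazdan} J. L. Kazdan,
\emph{Deformation to positive scalar curvature on complete manifolds},
Math. Ann. \textbf{261} (1982), 227--234.

\bibitem{KWW} M. Khuri, Jian Wang and Jinmin Wang,
\emph{Riemannian positive mass theorem in all dimensions in the presence of
low-codimension singularities}, arXiv:2606.23529.

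\bibitem{Labutin} D. A. Labutin,
\emph{Thinness for scalar-negative singular Yamabe metrics}, arXiv:math/0506226.

\bibitem{LM} C. Li and C. Mantoulidis,
\emph{Positive scalar curvature with skeleton singularities},
Math. Ann. \textbf{374} (2019), 99--131.

\bibitem{LSW} W. Littman, G. Stampacchia and H. F. Weinberger,
\emph{Regular points for elliptic equations with discontinuous coefficients},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{17} (1963), 43--77.

\bibitem{MW} A. Mondino and G. Wei,
\emph{On the universal cover and the fundamental group of an ${\rm RCD}^*(K,N)$-space},
J. Reine Angew. Math. \textbf{753} (2019), 211--237.

\bibitem{SY79} R. Schoen and S.-T. Yau,
\emph{On the structure of manifolds with positive scalar curvature},
Manuscripta Math. \textbf{28} (1979), 159--183.

\bibitem{WWX} Jian Wang, Jinmin Wang and Z. Xie,
\emph{$L^\infty$-metrics on tori and Schoen's conjecture}, arXiv:2606.21325.

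\bibitem{WX} Jinmin Wang and Z. Xie,
\emph{Scalar curvature rigidity of spheres with subsets removed and $L^\infty$ metrics},
preprint, 2024.

\bibitem{WZ} X. Wang and W. Zhang,
\emph{On the generalized Geroch conjecture for complete spin manifolds},
Chinese Ann. Math. Ser. B \textbf{43} (2022), 1143--1146.

\bibitem{Whitney} H. Whitney, \emph{Differentiable manifolds},
Ann. of Math. (2) \textbf{37} (1936), 645--680.

\bibitem{Yau} S.-T. Yau,
\emph{Harmonic functions on complete Riemannian manifolds},
Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\bibitem{YZ} J. You and H. Zhang,
\emph{Topological rigidity of contractible $3$-manifolds and handlebody interiors under
nonnegative scalar curvature}, arXiv:2607.25015.

\end{thebibliography}

\end{document}
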